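\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\agm}{agm}
\begin{document}

\title{Exact solitons and revivals in a quenched box-trapped Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the 1d Gross-Pitaevskii equation in closed form for a condensate whose coupling strength is suddenly quadrupled, in a box of any length. The quench populates exactly one new nonlinear mode, which in a long box is a pair of gray solitons. The initial state recurs exactly after a time given by an arithmetic-geometric mean, so the quench can be undone. No other quench has this property in every box. We also prove that small errors in the ramp time and final coupling keep the density close to a profile of the exact solution forever, with a tolerance independent of the box length.
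\end{abstract}

\maketitle

\emph{Introduction.---}
A dark soliton in a Bose-Einstein condensate (BEC) is a notch in the density that holds its shape because repulsion balances dispersion~\cite{Frantzeskakis}. It is one of the few strongly nonlinear excitations of a quantum gas that can be both calculated and imaged. To follow its motion over many collisions, one would like to create it without any accompanying sound.

Dark solitons have been made by imprinting a phase step~\cite{Burger,Denschlag}, by merging two condensates~\cite{Weller}, and by shaping phase and density together~\cite{Fritsch}. Soliton trains produced by a rectangular gap in the density have been analyzed as well~\cite{Romero}. These methods generally emit some phonons, since the prepared state only approximates a soliton.

Halperin and Bohn~\cite{HB} proposed a cleaner method for a box trap~\cite{Gaunt}. Near a hard wall the ground state resembles half of a black soliton, and a quench of the coupling $g\rightarrow4g$ makes each wall emit one gray soliton. Their argument treats the two walls as independent, so it applies when the box length $L$ far exceeds the healing length $\xi$. They tested imperfect quenches by simulation over a limited time. This leaves open whether the protocol is exact in a finite box, and whether errors build up as the solitons repeatedly cross the trapped sound.

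The method rests on the fact that, on an infinite line, an integer multiple of a soliton contains no radiation~\cite{SY,Fratalocchi,Gamayun,Franchini}. The periodic counterparts of such states are finite-gap potentials. Gesztesy and Weikard characterized the elliptic ones~\cite{GW}, and Biondini \emph{et al.}\ proved for attractive interactions that a multiple of the $\dn$ wave is finite-gap exactly when the multiple is an integer~\cite{Biondini}. These spectral results give the motion only implicitly, through multidimensional theta functions~\cite{IK}. The familiar closed-form doubly periodic solutions~\cite{AEK,AA} do not help here. Up to a global phase their imaginary part is uniform in space, so a hard wall forces their current to vanish.

In this Letter we give the full wave function after the quench $g\rightarrow4g$, for every $L/\xi$ and all times. Its density is exactly periodic. We then determine which nonlinear modes any other quench populates, and find that the factor of four is singled out by its revivals. Finally, we prove two bounds on the effect of an imperfect quench that hold for all times, one of them uniformly in $L$. The longer proofs are in the appendices.

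\emph{Demonstration of the protocol.---}
Consider $N$ atoms of mass $m$ between hard walls, with 1d coupling $g>0$ and $\xi=\hbar/\sqrt{mgN/L}$. Define a modulus $0<k<1$ by
\begin{align}
4K(K-E)=(L/\xi)^2,
\end{align}
where $K(k)$ and $E(k)$ are the complete elliptic integrals. We measure lengths in units of $\ell=L/2K$ and times in units of $2m\ell^2/\hbar$, and scale the order parameter as $\psi=\ell\sqrt{mg}\,\Psi/\hbar$. The Gross-Pitaevskii equation on $0<x<2K$ is then
\begin{align}
i\psi_t+\psi_{xx}=2\gamma(t)|\psi|^2\psi,
\label{GPE}
\end{align}
with $\gamma=g(t)/g$. For $\gamma=1$ the ground state is $fe^{-i\sigma t}$ with $f=k\sn(x,k)$~\cite{Carr}. Writing $u=f^2$, it obeys
\begin{align}
\frac{f_{xx}}{f}=2u-\sigma,\qquad \frac{f_x^2}{f^2}=u-\sigma+\frac{p}{u},
\label{f}
\end{align}
where $\sigma=1+k^2$ and $p=k^2$. After a quench to $\gamma=\eta^2$ at $t=0$, the field $q=\eta\psi$ satisfies
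\begin{align}
iq_t+q_{xx}=2|q|^2q,\qquad q(x,0)=\eta f(x).
\label{NLS}
\end{align}

Our main result is that for $\eta=2$ the solution is
\begin{align}
q_*=2e^{-i\theta}f\,\frac{A-(2\sigma B+i\dot B/4)\,u}{\sqrt{A}\,(1-Bu^2)}.
\label{main}
\end{align}
Here $A$, $B$ and $\theta$ depend only on time,
\begin{align}
B&=\frac{3}{(\alpha+\beta)^2}\sn^2\!\left(2(\alpha+\beta)t,\frac{|\alpha-\beta|}{\alpha+\beta}\right),\label{B}\\
A&=1+3pB,\qquad \dot\theta=\sigma(5-4/A),\label{theta}
\end{align}
with $\theta(0)=0$, $\alpha=\sqrt{\sigma^2-p}$ and $\beta=\sqrt{\sigma^2-4p}$. For the ground state, $\alpha=\sqrt{1+k^2+k^4}$ and $\beta=1-k^2$. Since $\alpha^2>3k^4$, the denominator never vanishes. The solution is zero at both walls and equals $2f$ at $t=0$.

We verify Eq.~\eqref{main} in Hirota's bilinear form~\cite{Hirota}. The differential equation for $\sn$ gives
\begin{align}
\dot B^2=16B\left[(3+pB)A-4\sigma^2B\right].
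\label{Bdot}
\end{align}
Write $q_*=G/P$ with $P=1-Bu^2$ and $G=f(c+du)$, where
\begin{align}
c=2\sqrt A\,e^{-i\theta},\quad d=-\frac{wc}{4A},\quad w=8\sigma B+i\dot B.
\end{align}
Equation~\eqref{Bdot} says that $|w|^2=16AB(3+pB)$, so
\begin{align}
|c+du|^2=4A-16\sigma Bu+4B(3+pB)u^2.
\end{align}
Expanding $4uP^2-PP_{xx}+P_x^2$ with Eq.~\eqref{f} gives $u$ times this same polynomial. The density is therefore
\begin{align}
|q_*|^2=4u-\partial_x^2\ln(1-Bu^2),
\label{density}
\end{align}
and Eq.~\eqref{NLS} becomes
\begin{align}
&i(G_tP-GP_t)+G_{xx}P-2G_xP_x\nonumber\\
&\qquad+GP_{xx}-8uGP=0.
\label{bilinear}
\end{align}
A term $f^a$ in $G$ and a term $f^b$ in $P$ contribute to the last four terms $f^{a+b}$ times
\begin{align*}
&[(a-b)^2+a+b-8]u-(a-b)^2\sigma\\
&\qquad+[(a-b)^2-a-b]p/u.
\end{align*}
The left side of Eq.~\eqref{bilinear} is thus $f$ times a cubic in $u$. Its constant and linear coefficients vanish when
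\begin{align}
i\dot c=\sigma c-6pd,\qquad i\dot d=(6+4pB)c+9\sigma d.
\label{cd}
\end{align}
Given these, the other two vanish when $wc+4Ad=0$ and $\bar wd+4B(3+pB)c=0$, both of which hold by construction. The first of Eqs.~\eqref{cd} is Eq.~\eqref{theta}. The second, multiplied by $w/d$, reads
\begin{align*}
w\Big(\dot\theta-9\sigma-\frac{3ip\dot B}{2A}\Big)+i\dot w+8A(3+2pB)=0.
\end{align*}
Its imaginary part is again Eq.~\eqref{theta}. By Eq.~\eqref{Bdot}, its real part reduces to $\ddot B=24+32(5p-2\sigma^2)B+72p^2B^2$, which follows by differentiating Eq.~\eqref{Bdot}. This completes the verification.

The whole density profile is controlled by the one periodic function $B(t)$. By Gauss's formula for $K$, its period is
\begin{align}
T=\frac{\pi}{4\agm(\alpha,\beta)},
\label{T}
\end{align}
where $\agm$ is the arithmetic-geometric mean. At multiples of $T$ we have $B=\dot B=0$, and the condensate is back in its initial state up to a global phase. \emph{Quenching from $4g$ to $g$ at any of these times restores the ground state exactly.} In between, the force on either wall, which is proportional to $|q_x|^2$ there, is its initial value times $A(t)$.

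The solitons of Ref.~\cite{HB} appear as $k\rightarrow1$. Then $B=\tanh^2(2\sqrt3t)$, and the density near the left wall is
\begin{align}
4-\partial_x^2\ln(\cosh4x+4C\cosh2x+3),
\label{three}
\end{align}
with $C=(1+B)/(1-B)=\cosh4\sqrt3t$. At late times this separates into the wall profile $4\tanh^22x$ and a dip $-\sech^2(x-2\sqrt3t-\frac12\ln2)$. The dip has a quarter of the background density as its depth, and its speed $v$ is $\sqrt3/2$ times that of sound. For large $L$, Eq.~\eqref{T} approaches $[L-\ell\ln(4/\sqrt3)]/v$ in physical units, which includes the shifts due to the collision and the walls.

For the $^{39}$K example of Ref.~\cite{HB}, with $L=100~\mu$m, $\xi=3.1~\mu$m and $N=5000$, these formulas give $K=16.6$, a background density of $53~\mu\text{m}^{-1}$, and $T=104$~ms. The solitons collide at $T/2=52$~ms, in agreement with the roughly $50$~ms seen in the simulations there. In the opposite limit $k\rightarrow0$, the period tends to $\pi/4$, the beat period of the first and third levels of an empty box. Equation~\eqref{main} covers the entire crossover.

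The verification used only Eq.~\eqref{f}, so it extends to other initial states. Real stationary states with nodes need only a longer interval. For $g<0$ the sign of the nonlinearity is reversed, and the same steps apply with $u=-f^2$ and with $-|q_*|^2$ in Eq.~\eqref{density}. The attractive ground state has $f=k\cn(x-K,k)$, $\sigma=1-2k^2$ and $p=k^2(k^2-1)$. Here $\beta=1$ and $\alpha\geq1/2$, so $P>0$ because $3k^4<\alpha^2+2\leq(\alpha+1)^2$. Also $A>0$, except at $k^2=1/2$, where the formula is read as a limit. This continues the two-soliton breather of Satsuma and Yajima~\cite{SY} to a box of any size.

\emph{Other quench strengths.---}
We return to $g>0$. In a small box, solitons and sound cannot be told apart by eye, but integrability still makes the distinction precise. Extend $q$ to an odd function of period $4K$, and consider the Zakharov-Shabat equation~\cite{ZS}, which for real $\lambda$ can be written
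\begin{align}
W_x=-i\lambda W+q\overline W.
\label{ZS}
\end{align}
Its periodic and antiperiodic eigenvalues are conserved. They come in pairs, which bound spectral gaps labeled by an integer $j$. Gap $j$ belongs to a nonlinear normal mode, the continuation of the wave of wave number $\pi j/L$. That mode is empty exactly when the gap is closed~\cite{GK}. In a box, $j$ and $-j$ are equally populated, so we take $j>0$.

Appendix~A establishes the following rule for every $L$. \emph{A quench $g\rightarrow\eta^2g$ never populates a mode with even $j$. If $\eta$ is an integer, it populates exactly the modes $j=1,3,\ldots,2\eta-1$. Otherwise it populates every odd mode.} The ground state occupies only $j=1$, and so $g\rightarrow4g$ adds the single mode $j=3$. The rule is the repulsive counterpart of Ref.~\cite{Biondini}, and the finiteness for integer $\eta$ falls within the theory of Ref.~\cite{GW}.

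Any $\eta\neq1,2$ therefore populates the modes $1$, $3$ and $5$, whose beat frequencies are generically incommensurate (Appendix~B). \emph{For each such $\eta$, the initial state recurs up to a phase for at most countably many values of $L/\xi$.} Thus $g\rightarrow4g$ is the only quench that revives in every box.

\emph{Robustness to experimental considerations.---}
A real quench takes time and misses its target. Let $\gamma=1$ for $t<-\tau$ and $\gamma=4(1+\delta)$ for $t>\tau$. In between, the ramp may have any shape with $|\gamma|$ below a fixed bound. We measure the imperfection by
\begin{align}
\epsilon=|\delta|+\tau^2+\Big|\int_{-\tau}^{\tau}\gamma\,dt-5\tau\Big|.
\end{align}
The last term compares the area of the ramp with that of the ideal step, and equals $4|\delta|\tau$ for a linear ramp. After the ramp we set $q=2\sqrt{1+\delta}\,\psi$.

The first bound concerns a given box (Appendix~B). \emph{For small enough $\epsilon$ there are constants $\varphi$, $\Omega$ and $\nu$, with $|\nu-1|\leq C_L\epsilon$, such that for all $t\geq\tau$}
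\begin{align}
\big\|q(t)-e^{i(\varphi-\Omega t)}q_*(\nu t)\big\|_{H^1}\leq C_L\,\epsilon.
\label{fixed}
\end{align}
The norm controls the wave function at every point, as well as the kinetic energy of the error. The constant $C_L$ depends only on $L/\xi$ and the bound on $\gamma$. Apart from the global phase, the only cumulative effect of an imperfect quench is thus a small change in the rate of the clock. Revivals persist, with the same accuracy, at all multiples of $T/\nu$. The duration of a linear ramp enters only at second order.

Equation~\eqref{fixed} does not exclude a tolerance that shrinks to zero in long boxes, where the solitons are best resolved. The second bound does (Appendices~C and D). \emph{For every $\Delta>0$ there is an $\epsilon_0>0$, the same for all $L\geq\xi$, with the following property. If $\epsilon\leq\epsilon_0$, then for each $t\geq\tau$ there is a time $t'$ such that}
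\begin{align}
\max_x\Big|\,|q(x,t)|^2-|q_*(x,t')|^2\Big|\leq\Delta.
\label{uniform}
\end{align}
However long one waits, an image of the gas shows the profile of Eq.~\eqref{density} for some value of $B$. The proof gives no explicit relation between $\epsilon_0$ and $\Delta$.

The reason for this stability is that each soliton is tied to a conserved eigenvalue of Eq.~\eqref{ZS}. Supporting that eigenvalue costs a definite energy, and a nearly ideal quench supplies almost no more. Stability is known for dark solitons on an open line~\cite{BGS,CJ} and for stationary waves on a ring of fixed length~\cite{GP}. Equation~\eqref{uniform} covers an unlimited number of collisions and reflections, with no route for sound to escape. Its proof combines a variational principle with compactness, in the spirit of Ref.~\cite{KV}.

\emph{Conclusion.---}
We have shown that quadrupling the coupling of a box-trapped BEC is an exactly solvable and exactly reversible way to make solitons, at any box size. Errors in the quench do not degrade the solitons over time. These statements hold for the 1d mean-field equation with hard walls. Soft walls~\cite{Sciacca}, transverse motion and quantum fluctuations lie outside them. Since the ideal revival is perfect, its measured decay could serve as a probe of those effects.

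\emph{Appendix A: Populated modes.---}
We reduce Eq.~\eqref{ZS} to Ince's equation and apply his coexistence argument~\cite{MW}. Let $h=\dn x-k\cn x>0$, so that $h_x=fh$. Define an angle by $e^{i\vartheta}=(\cn x+i\sn x)(\dn x-ik\sn x)$. Then
\begin{align*}
\vartheta_x=h,\quad h^2=\sigma-2k\cos\vartheta,\quad fh=k\sin\vartheta,
\end{align*}
and $\vartheta$ advances by $2\pi$ in one period. For $q=\eta f$ and $\lambda=0$, both $h^\eta$ and $ih^{-\eta}$ are periodic solutions, so gap $0$ is closed. For $\lambda\neq0$, put $\operatorname{Re}W=h^\eta Y$. Then $Y_{xx}+2\eta fY_x+\lambda^2Y=0$, or
\begin{align*}
(\sigma-2k\cos\vartheta)Y''+(2\eta+1)k\sin\vartheta\,Y'+\lambda^2Y=0.
\end{align*}
This is a Sturm-Liouville problem symmetric under $\vartheta\rightarrow-\vartheta$. Each gap has one even and one odd eigenfunction at its edges, and is closed when their eigenvalues coincide. Within one parity the eigenvalues are simple.

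Expand $Y=\sum_nY_ne^{in\vartheta}$, with $n$ an integer for even $j$ and a half-integer for odd $j$. Then
\begin{align}
(\sigma n^2-\lambda^2)Y_n=k\,(r_nY_{n-1}+s_nY_{n+1}),
\label{rec}
\end{align}
with $r_n=(n-1)(n+\eta-\frac12)$ and $s_n=(n+1)(n-\eta+\frac12)$. For integer $n$ we have $r_1=0$. The equations with $n\geq1$ are then the same for both parities, while $n=0$ only fixes $Y_0$. Hence all even gaps are closed.

For half-integer $n$, suppose that an even solution $Y^+$ and an odd solution $Y^-$ share an eigenvalue. By Eq.~\eqref{rec}, $w_n=Y^+_nY^-_{n+1}-Y^+_{n+1}Y^-_n$ satisfies
\begin{align}
s_{1/2}w_{1/2}=-\eta Y^+_{1/2}Y^-_{1/2},\qquad s_nw_n=r_nw_{n-1},
\label{cas}
\end{align}
the latter for $n\geq3/2$, where $r_n>0$. If $\eta$ is not an integer, no $s_n$ with $n>0$ vanishes. Then $Y^\pm_{1/2}\neq0$, since otherwise all coefficients would vanish. As $r_n/s_n=1+O(1/n)$, the nonzero sequence $w_n$ decays no faster than a power. This contradicts the smoothness of $Y^\pm$, so every odd gap is open.

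If $\eta$ is an integer, $s_{\eta-1/2}=0$, and the first $\eta$ equations form a closed block. An eigenfunction with $Y_{1/2}=0$ vanishes on this block. Reversing the sign of its coefficients with $n<0$ gives an eigenfunction of the other parity, so its gap is closed. An eigenfunction with $Y_{1/2}\neq0$ borders an open gap. Indeed, a partner would also have $Y_{1/2}\neq0$, by the preceding sentence and simplicity, and Eq.~\eqref{cas} would then fail at $n=\eta-\frac12$.

It remains to count. The eigenfunctions of one parity are complete, so their restrictions span the block. The nonzero restrictions are eigenvectors of the block with distinct eigenvalues, so there are exactly $\eta$ of them. At $k=0$ these are the lowest $\eta$ eigenvalues, and by continuity and simplicity they remain so for all $k<1$. This proves the rule.

For $\eta=2$ the even block gives $(\sigma/4+k-\lambda^2)(9\sigma/4-\lambda^2)=-9k^2/4$. Two of the gap edges are therefore
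\begin{align}
\lambda=\sqrt{1+k+k^2}\pm\tfrac12(1-k),
\label{edges}
\end{align}
and both tend to $\sqrt3$ as $k\rightarrow1$.

\emph{Appendix B: A box of fixed length.---}
We use the following theorem on the equation of motion in Eq.~\eqref{NLS}, rescaled to a ring of unit length~\cite{GK,Molnar}. There is a canonical map $q\mapsto(z_j)$, analytic with analytic inverse, from $H^1$ onto the sequences with $\sum(1+j^2)|z_j|^2<\infty$. Its linearization at $q=0$ is the Fourier transform. The actions $I_j=|z_j|^2$ are determined by the spectrum, vanish exactly for closed gaps, and sum to $M=\int|q|^2$. The energy $H$ is an analytic function of the actions, so $z_j(t)=z_j(0)e^{-i\omega_jt}$ with $\omega_j=\partial H/\partial I_j$.

Two symmetries are needed. A global phase, being generated by $M$, rotates all $z_j$ equally. Reflection of $q$ preserves $H$ and sends $\lambda\rightarrow-\lambda$, exchanging $I_j$ with $I_{-j}$. Thus $\omega_j=\omega_{-j}$ for odd $q$.

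First take $\eta\neq1,2$. A revival requires $n_1(\omega_3-\omega_1)=n_2(\omega_5-\omega_1)$ for some integers $(n_1,n_2)\neq(0,0)$. Both sides are analytic in $k$. At small amplitude, $H=\sum(2\pi j)^2I_j+2M^2-\sum I_j^2+O(I^3)$~\cite{GK,KP}. As $k\rightarrow0$ the modes $\pm1$ each carry $M/2+o(M)$, so
\begin{align*}
\omega_3-\omega_1&=32\pi^2+M+o(M),\\
\omega_5-\omega_1&=96\pi^2+M+o(M).
\end{align*}
No such relation holds identically. Each holds only at isolated $k$, and their union is countable.

Next we estimate the effect of the ramp. Write $\psi=e^{-2i\int\gamma\,dt}(f+\chi)$, choosing the constant phase so that $\chi(-\tau)=0$. With $\mathcal N(y)=(|y|^2-1)y$,
\begin{align*}
i\chi_t+\chi_{xx}=2\gamma\mathcal N(f+\chi)-f_{xx}.
\end{align*}
The sources $\mathcal N(f)=-f\dn^2x$ and $f_{xx}=(1-k^2-2\dn^2x)f$ are bounded in $H^3$ uniformly in $k$. The map $\chi\mapsto\mathcal N(f+\chi)$ is Lipschitz on bounded sets of $H^3$, also uniformly. Duhamel's formula gives $\|\chi\|_{H^3}=O(\tau)$ during the ramp. Inserting this back gives
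\begin{align}
\chi(\tau)=-i\int_{-\tau}^\tau[2\gamma\mathcal N(f)-f_{xx}]\,dt+O(\tau^2)
\label{ramp}
\end{align}
in $H^1$, uniformly in $k$. The leading term depends only on the area of the ramp. Comparing with the ideal step, we find that in a fixed box $q(\tau)$ is within $O(\epsilon)$ of $q_*(\tau)$, up to a phase.

Let stars denote the coordinates and frequencies of $q_*$. Only $z^*_{\pm1}$ and $z^*_{\pm3}$ are nonzero, and $\omega_3^*\neq\omega_1^*$ because $q_*$ is not stationary. Choose
\begin{align*}
\nu=\frac{\omega_3-\omega_1}{\omega_3^*-\omega_1^*}=1+O(\epsilon),\qquad\Omega=\omega_1-\nu\omega_1^*.
\end{align*}
Each nonzero coordinate of $e^{-i\Omega t}q_*(\nu t)$ then rotates at the same rate as the corresponding coordinate of $q(t)$. The distance between the two sequences is therefore constant in time, and is $O(\epsilon)$ for a suitable $\varphi$. The inverse map is Lipschitz near the compact torus swept out by $q_*$ and its phase rotations. This proves Eq.~\eqref{fixed}, with constants that are uniform for $k$ in compact subsets of $(0,1)$.

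\emph{Appendix C: Energy of an eigenvalue.---}
Let $Q$ be a function on the whole line for which $\mathcal E[Q]=\int e(Q)\,dx$ is finite, where $e(Q)=|Q_x|^2+(|Q|^2-4)^2$. Call $\lambda\in(-2,2)$ an eigenvalue if Eq.~\eqref{ZS}, with $q=Q$, has a bounded nonzero solution. Set $\kappa=\sqrt{4-\lambda^2}$. For distinct eigenvalues $\lambda_1,\ldots,\lambda_n$ we claim that
\begin{align}
\mathcal E[Q]\geq\frac83\sum_i\kappa_i^3,
\label{ineq}
\end{align}
with equality only if $Q$ is an $n$-soliton with these eigenvalues. For rapidly decaying disturbances this follows from the usual trace formula~\cite{FT}. We need it assuming only finite energy, and use double commutation~\cite{Teschl}.

At large $|x|$ we have $|Q|\rightarrow2$, and the gradient of $\arg Q$ is square integrable. After removing half of this phase from $W$, the coefficients of Eq.~\eqref{ZS} tend to constants in $L^1$ on unit intervals. The limiting system has exponents $\pm\kappa$, and its exponential dichotomy persists~\cite{Coppel}. So at each end there is a decaying solution, and a bounded solution is proportional to it. It decays exponentially and locally approaches the corresponding solution of the limiting system.

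For such a bounded solution $W$, define
\begin{align*}
J=\int_x^\infty|W|^2,\qquad D=\frac{W^2}{J},\qquad\tilde Q=Q+D,
\end{align*}
and let $r=|D|$ and $S=\tilde Q+Q$. Equation~\eqref{ZS} gives $D_x=-2i\lambda D+rS$ and $r_x=|\tilde Q|^2-|Q|^2$. It follows that
\begin{align*}
|\tilde Q_x|^2-|Q_x|^2=\tfrac12r(|S|^2)_x+\big[2\lambda\operatorname{Im}(\bar SD)+4\lambda^2r\big]_x.
\end{align*}
The quartic terms of $e$ differ by $r_x[(|S|^2+r^2)/2-8]$. Adding the two,
\begin{align*}
e(\tilde Q)-e(Q)=\partial_x\Big[\frac{|D_x|^2}{2r}+\frac{r^3}{6}-2\kappa^2r\Big].
\end{align*}
As $x\rightarrow-\infty$, $r\rightarrow0$ and the bracket vanishes. As $x\rightarrow+\infty$, $r\rightarrow2\kappa$ and $D_x\rightarrow0$. Hence $\mathcal E[\tilde Q]=\mathcal E[Q]-8\kappa^3/3$.

The other eigenvalues survive this step. If $U$ is bounded at $\lambda'\neq\lambda$, substitution shows that
\begin{align*}
\tilde U=U-\frac{W\operatorname{Im}(\overline WU)}{(\lambda'-\lambda)J}
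\end{align*}
solves the equation for $\tilde Q$. It is bounded and nonzero, since $|\tilde U-U|\leq r|U|/|\lambda'-\lambda|$. Repeating the step $n$ times proves Eq.~\eqref{ineq}.

In the case of equality the final field has zero energy and is constant. Reversing the steps is the standard dressing of a constant, which yields the $n$-soliton. Its density is~\cite{Hirota,FT}
\begin{align}
|Q|^2=4-\partial_x^2\ln\sum_{\mathcal S}\prod_{i\in\mathcal S}b_ie^{2\kappa_ix}\prod_{\substack{i<l\\ i,l\in\mathcal S}}a_{il}.
\label{nsol}
\end{align}
The sum runs over subsets of the solitons, and $b_i>0$. With $\lambda_i=2\cos\phi_i$ and $0<\phi_i<\pi$, the interaction factors are $a_{il}=\sin^2\frac{\phi_i-\phi_l}2/\sin^2\frac{\phi_i+\phi_l}2$.

We need the eigenvalues $0$ and $\pm\sqrt3$, for which $a_{+-}=3/4$ and $a_{0\pm}=1/3$. If the density is even, the sum in Eq.~\eqref{nsol} is a palindromic polynomial in $e^{2x}$. For the three-soliton this forces $b_0=3$ and $b_+b_-=4$, giving Eq.~\eqref{three} with $C=(b_++b_-)/4\geq1$. For the two-soliton with eigenvalues $\pm\sqrt3$ it forces $b_+b_-=4/3$, giving
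\begin{align}
4-\partial_x^2\ln(\cosh2x+C'),\qquad C'\geq2/\sqrt3.
\label{two}
\end{align}
Finally, every odd $Q$ has the eigenvalue $0$. At $\lambda=0$, $W(-x)$ solves the same initial value problem as $W(x)$, so the solution that decays on the right is even.

\emph{Appendix D: Uniformity in the box length.---}
Suppose that Eq.~\eqref{uniform} fails for some $\Delta$ along a sequence of boxes, ramps and times with $\epsilon\rightarrow0$. We suppress the index and pass to subsequences freely. By Appendix~B we must have $k\rightarrow1$, so $K\rightarrow\infty$.

The field $q$ is odd about $x=0$ and even about $x=K$. With $\rho^2=4(1+\delta)$, the energy
\begin{align*}
\int_0^K\big[|q_x|^2+(|q|^2-\rho^2)^2\big]dx
\end{align*}
is conserved after the ramp. By Eq.~\eqref{ramp} it tends to $(4+16)\int_0^\infty\sech^4x\,dx=40/3$. Also $q(\tau)-2f\rightarrow0$ uniformly, after a constant phase rotation. The Zakharov-Shabat operator is self-adjoint, so its eigenvalues move by at most this difference. By Eq.~\eqref{edges}, $q$ has a conserved periodic or antiperiodic eigenvalue tending to $\sqrt3$.

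At the offending time, normalize its eigenfunction so that $\max|W|=|W(X)|=1$. Using the reflection symmetries we may take $0\leq X\leq K$, with the eigenvalue tending to $\pm\sqrt3$. The energy bound lets us extract limits $Q_0$ of $q(x)$ and $Q_1$ of $q(X+x)$, locally uniformly and weakly in $H^1$ on bounded intervals. Both have finite energy, and $Q_0$ is odd. The eigenfunctions converge to a bounded nonzero solution, so $Q_1$ has the eigenvalue $\sqrt3$ or $-\sqrt3$. There are three cases.

(i) $X$ stays bounded. Then $Q_0$ has the eigenvalues $0$ and $\pm\sqrt3$, and Eq.~\eqref{ineq} gives $\frac12\mathcal E[Q_0]\geq40/3$.

(ii) $X$ and $K-X$ both diverge. Then $\frac12\mathcal E[Q_0]+\mathcal E[Q_1]\geq32/3+8/3$.

(iii) $K-X$ stays bounded. Centering $Q_1$ at $K$ makes it even, with both eigenvalues $\pm\sqrt3$. Then $\frac12\mathcal E[Q_0]+\frac12\mathcal E[Q_1]\geq32/3+8/3$.

In each case, lower semicontinuity bounds the left side above by $40/3$, so equality holds throughout. By Appendix~C, in case (i) the density of $Q_0$ is Eq.~\eqref{three}. In the other cases it is $4\tanh^22x$. The density of $Q_1$ is $4-\sech^2x$ in case (ii), after a bounded shift of $X$, and Eq.~\eqref{two} in case (iii). These limits use up all the energy. The energy far from $0$ and $X$ therefore tends to zero, and $|q|^2\rightarrow4$ uniformly there.

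It remains to match these profiles with Eq.~\eqref{density}. Put $s=1-B$ and $k'^2=1-k^2$, so that
\begin{align*}
P=s+B(1+u)\dn^2x.
\end{align*}
By Eq.~\eqref{B}, the choice of $t'$ gives any $s$ between $s_{\min}$ and $1$, where $s_{\min}/k'^2\rightarrow2/\sqrt3-1$.

In case (i), choose $B=(C-1)/(C+1)$, which reproduces Eq.~\eqref{three}. In case (ii), choose $s=2\dn^2X$. This is allowed because $\dn X/k'=1/\dn(K-X)$ diverges. Near $X$ the logarithmic derivative of $\dn$ tends to $-1$, so $P(X+x)/s\rightarrow1+e^{-2x}$, and the density tends to $4-\sech^2x$. In case (iii), choose $s=\max[s_{\min},(C'-1)k'^2]$. Since $\dn(K+x)=k'/\dn x$, we get $P(K+x)/k'^2\rightarrow\cosh2x+C'$, which gives Eq.~\eqref{two}. These limits hold locally uniformly with their derivatives. In the last two cases $B\rightarrow1$, so the density at the wall tends to $4\tanh^22x$.

The argument of cases (i)--(iii) also applies to $q_*(t')$ itself. It shows that $q_*(t')$ has no dips other than the ones just found, and that $|q_*|^2\rightarrow4$ uniformly away from them. The two densities thus approach each other uniformly on $[0,K]$, and by symmetry on the whole box. This contradiction proves Eq.~\eqref{uniform}.

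\begin{thebibliography}{99}
\bibitem{Frantzeskakis} D. J. Frantzeskakis, J. Phys. A \textbf{43}, 213001 (2010).
\bibitem{Burger} S. Burger \emph{et al.}, Phys. Rev. Lett. \textbf{83}, 5198 (1999).
\bibitem{Denschlag} J. Denschlag \emph{et al.}, Science \textbf{287}, 97 (2000).
\bibitem{Weller} A. Weller \emph{et al.}, Phys. Rev. Lett. \textbf{101}, 130401 (2008).
\bibitem{Fritsch} A. R. Fritsch \emph{et al.}, arXiv:2004.04200.
\bibitem{Romero} A. Romero-Ros \emph{et al.}, arXiv:2009.02292.
\bibitem{HB} E. J. Halperin and J. L. Bohn, arXiv:2002.10491.
\bibitem{Gaunt} A. L. Gaunt \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 200406 (2013).
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{Fratalocchi} A. Fratalocchi, C. Conti, G. Ruocco, and S. Trillo, Phys. Rev. Lett. \textbf{101}, 044101 (2008).
\bibitem{Gamayun} O. Gamayun, Yu. V. Bezvershenko, and V. Cheianov, Phys. Rev. A \textbf{91}, 031605 (2015).
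\bibitem{Franchini} F. Franchini, A. Gromov, M. Kulkarni, and A. Trombettoni, J. Phys. A \textbf{48}, 28FT01 (2015).
\bibitem{GW} F. Gesztesy and R. Weikard, Acta Math. \textbf{181}, 63 (1998).
\bibitem{Biondini} G. Biondini, X.-D. Luo, J. Oregero, and A. Tovbis, arXiv:2210.07303.
\bibitem{IK} A. R. Its and V. P. Kotlyarov, Dokl. Akad. Nauk Ukr. SSR Ser. A, No. 11, 965 (1976).
\bibitem{AEK} N. N. Akhmediev, V. M. Eleonskii, and N. E. Kulagin, Theor. Math. Phys. \textbf{72}, 809 (1987).
\bibitem{AA} N. Akhmediev and A. Ankiewicz, Phys. Rev. A \textbf{47}, 3213 (1993).
\bibitem{Carr} L. D. Carr, C. W. Clark, and W. P. Reinhardt, Phys. Rev. A \textbf{62}, 063610 (2000); \textbf{62}, 063611 (2000).
\bibitem{Hirota} R. Hirota, \emph{The Direct Method in Soliton Theory} (Cambridge University Press, 2004).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{37}, 823 (1973).
\bibitem{GK} B. Gr\'ebert and T. Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form} (European Mathematical Society, 2014).
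\bibitem{BGS} F. B\'ethuel, P. Gravejat, and D. Smets, arXiv:1206.2221.
\bibitem{CJ} S. Cuccagna and R. Jenkins, arXiv:1410.6887.
\bibitem{GP} T. Gallay and D. Pelinovsky, J. Differential Equations \textbf{258}, 3607 (2015).
\bibitem{KV} R. Killip and M. Vi\c{s}an, Commun. Math. Phys. \textbf{389}, 1445 (2022).
\bibitem{Sciacca} M. Sciacca, C. F. Barenghi, and N. G. Parker, arXiv:1609.09632.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, 1966).
\bibitem{Molnar} J.-C. Molnar, arXiv:1403.1369.
\bibitem{KP} S. Kuksin and J. P\"oschel, Ann. Math. \textbf{143}, 149 (1996).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{Teschl} G. Teschl, Proc. Amer. Math. Soc. \textbf{126}, 2873 (1998).
\bibitem{Coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory} (Springer, 1978).
\end{thebibliography}
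\end{document}
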